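\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\LL}{\mathbb{L}^2}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}_T}
\newcommand{\cD}{\mathcal{D}_T}
\newcommand{\lv}{\underline{v}}
\newcommand{\uv}{\overline{v}}
\newcommand{\dB}{\overleftarrow{dB}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\osc}{osc}

\title{Quasilinear stochastic PDEs with two obstacles:\\
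a short proof by two-sided penalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the existence and uniqueness theorem of Denis, Matoussi
and Zhang for quasilinear stochastic PDEs with two obstacles, including the
representation by a doubly reflected backward doubly stochastic equation. Both
obstacles are penalized at once, and optional stopping shows that the
approximations form a Cauchy sequence. No result on reflected equations is used.
\end{abstract}

\section{Introduction}

This paper is about the stochastic partial differential equation (SPDE)
\begin{equation}\label{spde}
du_t+\Big[\tfrac12\Delta u_t+f_t(x,u_t,\nabla u_t)+\dv g_t(x,u_t,\nabla u_t)\Big]dt
+h_t(x,u_t,\nabla u_t)\cdot\dB_t=0,\qquad u_T=\Psi,
\end{equation}
on $[0,T]\times\R^d$, where $B$ is a $d^1$-dimensional Brownian motion and $\dB$
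is the backward It\^o differential. Pardoux and Peng \cite{PP} introduced backward
doubly stochastic differential equations (BDSDEs) to represent its solutions when
$g=0$. Stoica \cite{S} interpreted the divergence term probabilistically, and
Denis and Stoica \cite{DS} solved \eqref{spde} for Lipschitz coefficients.

In the two-obstacle problem, one keeps $u$ between given functions $\lv$ and
$\uv$ by adding a signed measure $\nu^+-\nu^-$ to the left side of \eqref{spde},
in such a way that
\begin{equation}\label{skor}
\lv\le u\le\uv,\qquad
\int_0^T\!\!\int_{\R^d}(u-\lv)\,d\nu^+=\int_0^T\!\!\int_{\R^d}(\uv-u)\,d\nu^-=0 .
\end{equation}
The problem with one obstacle was solved by Matoussi and Stoica \cite{MS}, and by
analytic methods in \cite{DMZ1}. For deterministic equations with two obstacles,
see Klimsiak and Rozkosz \cite{KR}. The stochastic problem with two obstacles was
solved by Denis, Matoussi and Zhang \cite[Theorem 4]{DMZ}, and we know of no other
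proof of their theorem. They reflect on $\lv$ and penalize at $\uv$. Their argument
relies on the one-obstacle theorem of \cite{MS}, a comparison theorem for solutions
and reflecting measures, the monotonic limit theorem of Peng and Xu \cite{PX}, a
localization, and It\^o formulas for reflected equations. The reflecting processes
then have to be shown to converge a second time, along a Picard iteration.

Our aim is to prove the theorem without these tools, starting from the equation
with no obstacle. Freeze the coefficients, penalize both obstacles, subtract the
unconstrained solution, and evaluate along an independent Brownian motion. The
constraint becomes a continuously moving interval $I_t$, and the penalized
solution becomes a process $X^n$. Three observations do the work.
\begin{enumerate}
\item By optional stopping, $X^n-X^p$ is controlled by the distances of $X^n$ and
$X^p$ from $I$. The size of the penalty terms does not enter.
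\item $X^n_t$ is the conditional expectation of an average of points of $I_s$,
with $s-t$ of order $1/n$. So these distances tend to zero and $X^n$ converges
uniformly.
\item On a short time interval, only one of the two penalties acts for large $n$.
So each converges as soon as their difference does.
\end{enumerate}
The contraction estimate for the nonlinear case is inherited from the penalized
equations.

Several ingredients have antecedents. Subtracting the unconstrained solution is a
device used by Nualart and Pardoux \cite{NP}. The first observation is a form of
the Lipschitz dependence of a Dynkin game on its payoffs; see Cvitani\'c and
Karatzas \cite{CK} and Klimsiak \cite{K} for games, stability and penalization with
two barriers. Exponential averaging is used for one barrier by El Karoui et al.\
\cite[Section 6]{EK}, and the two-barrier identity \eqref{average} appears in Liang
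and Sun \cite[proof of Lemma 3.1]{LS}. That separated barriers act one at a time is
the idea behind the local solutions of Hamad\`ene and Hassani \cite{HH}. The energy
comparison with a separating solution, the use of Mazur's lemma for the gradients
and the choice of the contraction norm follow \cite{DMZ}. Our contribution is to
combine these ideas into a direct proof.

Section 2 recalls the theory without obstacles. Section 3 states the theorem. Two
points in the wording of \cite{DMZ} must be adjusted for it to be true, and
Remark~\ref{wording} explains them. Section 4 contains the proof. The Appendix
shows that both adjustments are necessary and comments on the uniqueness class.

\section{Preliminaries}

\subsection{Functional spaces}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of
$L^2(\R^d)$, and $\cD=C^\infty([0,T])\otimes C_c^\infty(\R^d)$. The motion $B$ is
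defined on $(\Omega,\cF^B,\bbP)$, and $\cF^B_{t,T}$ is the completion of
$\sigma(B_r-B_t,\ t\le r\le T)$. The word \emph{predictable} refers to this
backward filtration. Let $\LL$ be the space of predictable fields, scalar or vector
valued, in $L^2(\Omega\times[0,T]\times\R^d)$. It carries the equivalent Hilbert
structures
\[
\langle u,v\rangle_\lambda=\E\int_0^Te^{\lambda t}(u_t,v_t)\,dt,\qquad
|u|_\lambda^2=\langle u,u\rangle_\lambda\qquad(\lambda>0).
\]
The space $\cH$ consists of the $u\in\LL$ such that $\nabla u\in\LL$,
$t\mapsto u_t$ is a.s.\ continuous in $L^2(\R^d)$, and $\E\sup_t\|u_t\|^2<\infty$.

\subsection{The doubly stochastic framework}

Let $W$ be the canonical Brownian motion in $\R^d$, with semigroup $(P_t)$, under
the measure $\bbP^m$ for which $W_0$, hence every $W_t$, has Lebesgue measure as
its law. Put $\bP=\bbP\otimes\bbP^m$ and $\bE=\E\E^m$. We write $\|\cdot\|_2$ for
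the norm of $L^2(\bP)$ and $X^*=\sup_{t\le T}|X_t|$.

Adapted processes and martingales refer to the completed filtration
$\cG_t=\cF^B_{0,T}\vee\sigma(W_s,\ s\le t)$. The sets $\{|W_0|\le R\}$ lie in
$\cG_0$ and have finite measure. Conditional expectations and martingales are
defined on each of them, so optional stopping and Doob's inequality hold as usual.

For $D\subset[0,T]\times\Omega\times\R^d$, let
$\cp(D)=\bP(\exists t:(t,\omega,W_t)\in D)$. A predictable field $u$ is
\emph{quasi-continuous} if there are predictable sets $D$ of arbitrarily small
capacity such that, a.s., the section $D_\omega$ is open and the restriction of
$u(\cdot,\omega,\cdot)$ to its complement is continuous. The process
$u(W)=(u_t(W_t))_{t\le T}$ is then continuous. Whenever $u\in\cH$ has a
quasi-continuous version, we work with that version. It represents $u_t$ for every
$t$, because $t\mapsto u_t(W_t)$ is continuous in $L^2(\bP)$ for $u\in\cH$.

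For $g\in\LL$, we denote by $\int g*dW$ the forward--backward integral of \cite{S},
normalized as in \cite{DMZ}: it equals $-2\int\dv g_s(W_s)\,ds$ when $g$ is smooth.
It enters the proof only through the following known result on equations without
obstacle (\cite{DS} and \cite[Theorem 3, Corollary 1, Proposition 1]{MS}).

\begin{theorem}\label{free}
Let $\Psi\in L^2(\R^d)$, and let $f,g,h\in\LL$ not depend on the solution. Then
\eqref{spde} has a unique weak solution $u\in\cH$. It has a quasi-continuous
version, $u(W)^*\in L^2(\bP)$, and
\begin{equation}\label{rep}
\begin{split}
u_t(W_t)=\Psi(W_T)&+\int_t^Tf_s(W_s)\,ds-\frac12\int_t^Tg_s*dW_s\\
&+\int_t^Th_s(W_s)\cdot\dB_s-\int_t^T\nabla u_s(W_s)\cdot dW_s .
\end{split}
\end{equation}
Moreover, the energy identity for $\E\|u_t\|^2$ gives, for every $\lambda>0$,
\begin{equation}\label{energy}
\lambda|u|_\lambda^2+|\nabla u|_\lambda^2\le e^{\lambda T}\|\Psi\|^2
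+2\langle u,f\rangle_\lambda-2\langle\nabla u,g\rangle_\lambda+|h|_\lambda^2 .
\end{equation}
\end{theorem}

We call $u$ the \emph{free solution} with data $(\Psi,f,g,h)$.

\subsection{Regular and extended regular measures}

Let $A$ be a continuous adapted increasing process with $A_0=0$. Call $A$
\emph{regular} if $A_T\in L^2(\bP)$ and there is $p\in\cH$ with
$\bE[A_T-A_t\,|\,\cG_t]=p_t(W_t)$ for all $t$. By
\cite[Theorem 2, Proposition 2]{MS}, these are the processes associated with random
regular potentials, and they are \emph{additive}: for $s\le t$, the increment
$A_t-A_s$ is measurable for the completion of
$\cF^B_{s,T}\vee\sigma(W_r,\ s\le r\le t)$. If $0\le k\in\LL$, then
$\int_0^tk_s(W_s)\,ds$ is regular, by \eqref{rep} with data $(0,k,0,0)$.

\begin{definition}\label{ext}
A process $A$ is \emph{extended regular} if it is $\bP$-a.e.\ the uniform limit on
$[0,T]$ of a sequence of regular processes and $A_T\in L^1(\bP)+L^2(\bP)$. The
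corresponding \emph{random extended regular measure} is given by
\begin{equation}\label{measure}
\nu(\varphi)=\E^m\int_0^T\varphi(t,W_t)\,dA_t,\qquad\varphi\ge0\text{ Borel}.
\end{equation}
\end{definition}

Such an $A$ is again continuous, increasing, adapted and additive. Let
$\rho(x)=e^{-|x|}$. The variable $\rho(W)^*\le1\wedge e^{-|W_0|+(W-W_0)^*}$ belongs
to $L^2(\bP)\cap L^\infty(\bP)$, so
\begin{equation}\label{tempered}
\E\,\nu(\rho)\le\bE\big[\rho(W)^*A_T\big]<\infty .
\end{equation}
In particular $\nu$ is a.s.\ a Radon measure.

\section{Hypotheses and main result}

\subsection{Hypotheses}

Let $\Psi\in L^2(\R^d)$. The coefficients $f,g,h$ are predictable functions of
$(t,\omega,x,y,\zeta)$, with values in $\R$, $\R^d$ and $\R^{d^1}$. The obstacles
$\lv,\uv$ are real predictable fields.

\medskip\noindent\textbf{Assumption (H).} There are constants $C,\alpha,\beta\ge0$
with $2\alpha+\beta^2<1$ such that, for all $(t,\omega,x)$,
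\begin{align*}
|f(y,\zeta)-f(y',\zeta')|&\le C|y-y'|+C|\zeta-\zeta'|,\\
|g(y,\zeta)-g(y',\zeta')|&\le C|y-y'|+\alpha|\zeta-\zeta'|,\\
|h(y,\zeta)-h(y',\zeta')|&\le C|y-y'|+\beta|\zeta-\zeta'|.
\end{align*}

\noindent\textbf{Assumption (HD2).} The fields $f(0,0)$, $g(0,0)$, $h(0,0)$ are in
$\LL$.

\medskip\noindent\textbf{Assumption (HO).}
\begin{enumerate}
\item[(i)] The processes $L=\lv(W)$ and $U=\uv(W)$ are $\bP$-a.e.\ continuous.
\item[(ii)] $\lv_T\le\Psi\le\uv_T$.
\item[(iii)] There are $\kappa>0$ and a free solution $z$, with some data
$(\tilde\Psi,\tilde f,\tilde g,\tilde h)$, such that $\lv_t+\kappa\le z_t\le\uv_t$
a.e., for all $t$.
\end{enumerate}
Condition (iii) combines (HO)(iii) and (iv) of \cite{DMZ}. Under (H) and (HD2),
equation \eqref{spde} without obstacles has a unique weak solution in $\cH$
\cite[Theorem 8]{DS}.

\subsection{Weak solutions and the reflected BDSDE}

\begin{definition}
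A \emph{weak solution} of the two-obstacle problem is a triple $(u,\nu^+,\nu^-)$
with the following properties. The field $u\in\cH$ is quasi-continuous and
$u_T=\Psi$. The $\nu^\pm$ are random extended regular measures. Conditions
\eqref{skor} hold, the inequalities a.e.\ and the equalities a.s. Finally, for all
$t$ and $\varphi\in\cD$, a.s.,
\begin{equation}\label{weak}
\begin{split}
&(u_t,\varphi_t)-(\Psi,\varphi_T)
+\int_t^T\big[(u_s,\partial_s\varphi_s)+\tfrac12(\nabla u_s,\nabla\varphi_s)\big]ds\\
&\quad=\int_t^T\big[(f_s,\varphi_s)-(g_s,\nabla\varphi_s)\big]ds
+\int_t^T(h_s,\varphi_s)\cdot\dB_s+\int_t^T\!\!\int_{\R^d}\varphi\,d(\nu^+-\nu^-),
\end{split}
\end{equation}
where $f,g,h$ are evaluated at $(u,\nabla u)$.
\end{definition}

\begin{definition}\label{defbdsde}
A \emph{solution of the doubly reflected BDSDE} is a quadruple $(Y,Z,K^+,K^-)$ of
adapted processes with the following properties. The processes $Y,K^\pm$ are
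continuous, and $K^\pm$ increase from $0$. There are $y,\zeta\in\LL$ with
$(Y,Z)=(y(W),\zeta(W))$, $dt\,d\bP$-a.e. Finally, $\bP$-a.e.\ and for all $t$,
\begin{equation}\label{bdsde}
\begin{split}
Y_t={}&\Psi(W_T)+\int_t^Tf_s(W_s,Y_s,Z_s)\,ds
-\frac12\int_t^Tg_s(W_s,Y_s,Z_s)*dW_s\\
&+\int_t^Th_s(W_s,Y_s,Z_s)\cdot\dB_s-\int_t^TZ_s\cdot dW_s+\int_t^Td(K^+_s-K^-_s),
\end{split}
\end{equation}
\[
L_t\le Y_t\le U_t,\qquad\int_0^T(Y-L)\,dK^+=\int_0^T(U-Y)\,dK^-=0 .
\]
\end{definition}

The fields $y,\zeta$ are there to give a meaning to the integral $*dW$. No relation
between them is assumed; see also Remark~\ref{larger}.

\subsection{The main theorem}

\begin{theorem}\label{main}
Under {\rm(H)}, {\rm(HD2)} and {\rm(HO)}, the two-obstacle problem has exactly one
weak solution $(u,\nu^+,\nu^-)$, and the doubly reflected BDSDE has exactly one
solution $(Y,Z,K^+,K^-)$. They are related by
\begin{equation}\label{link}
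Y=u(W),\qquad Z=\nabla u(W),\qquad
\nu^\pm(\varphi)=\E^m\int_0^T\varphi(t,W_t)\,dK^\pm_t .
\end{equation}
Furthermore $K^+_T\in L^1(\bP)$ and $K^+_T-K^-_T\in L^2(\bP)$.
\end{theorem}

\begin{remark}\label{wording}
This is Theorem 4 of \cite{DMZ}, with two points of wording brought into line with
the proof given there.
\begin{enumerate}
\item[(a)] In \cite{DMZ}, (HO)(i) is printed as continuity in $t$ for fixed $x$.
What is used there (for instance in the proof of Lemma 4), and assumed in
\cite{MS}, is continuity along $W$.
\item[(b)] In \cite{DMZ}, extended regular measures are defined with
$A_T\in L^1(\bP)$. Lemmas 1 and 2 there bound $K^+_T-K^-_T$ in $L^2$ and $K^+_T$ in
$L^1$, which places $K^-_T$ in $L^1+L^2$, as in Definition~\ref{ext}. We prove
uniqueness in this larger class, so a solution in the narrower sense, when there is
one, is the solution above.
\end{enumerate}
If either point is read as printed, existence fails (Examples~\ref{excont}
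and~\ref{exmass}).
\end{remark}

\section{Proof of Theorem \ref{main}}

\subsection{The probabilistic interpretation of weak solutions}

\begin{lemma}\label{dictionary}
Let $v\in\cH$ be quasi-continuous with $v_T=0$. Let $K^\pm$ be extended regular,
with measures $\nu^\pm$, and put $K=K^+-K^-$, $\nu=\nu^+-\nu^-$. Then $v(W)+K$ is a
martingale if and only if, for all $t$ and $\varphi\in\cD$, a.s.,
\begin{equation}\label{heat}
(v_t,\varphi_t)+\int_t^T\big(v_s,\partial_s\varphi_s-\tfrac12\Delta\varphi_s\big)ds
=\int_t^T\!\!\int_{\R^d}\varphi\,d\nu .
\end{equation}
\end{lemma}

\begin{proof}
We show that both properties are equivalent to
\begin{equation}\label{mild}
(v_t,\phi)=\int_t^T\!\!\int_{\R^d}P_{s-t}\phi(x)\,\nu(ds,dx)\quad\text{a.s.,
for all $t$ and $\phi\in C_c^\infty(\R^d)$.}
\end{equation}
The function $P_r\phi$ and its derivatives are $o(\rho)$ at infinity, uniformly in
$r\le T$. Thus \eqref{tempered} justifies the limits and exchanges of integrals
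below.

Let $t\le s\le s'$. By additivity and the Markov property,
$\bE[K_{s'}-K_s\,|\,\cG_s]=c(\omega,W_s)$ for a measurable function $c$. The
symmetry of $P_{s-t}$ gives, a.s.,
\[
\E^m\big[\phi(W_t)(K_{s'}-K_s)\big]=(P_{s-t}\phi,c)
=\E^m\big[P_{s-t}\phi(W_s)(K_{s'}-K_s)\big].
\]
Sum over a partition of $[t,T]$ and let the mesh tend to $0$. This yields Revuz's
formula: the right side of \eqref{mild} equals $\E^m[\phi(W_t)(K_T-K_t)]$. Now the
martingale property says that $v_t(W_t)=\bE[K_T-K_t\,|\,\cG_t]$ for all $t$. Both
sides are functions of $(\omega,W_t)$, so it is equivalent to \eqref{mild}.

Assume \eqref{heat}. Cutting off in $x$ and approximating by polynomials in $s$, we
may take $\varphi_s=P_{s-t}\phi$ on $[t,T]$, which gives \eqref{mild}. Conversely,
assume \eqref{mild} and let $\varphi\in\cD$. Integrating Duhamel's formula
\[
\varphi_s=P_{s-t}\varphi_t
+\int_t^sP_{s-r}\big(\partial_r\varphi_r-\tfrac12\Delta\varphi_r\big)dr
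\]
against $\nu$ over $[t,T]\times\R^d$ gives \eqref{heat}.
\end{proof}

\subsection{Stability and uniqueness in the linear case}\label{secunique}

Until Section~\ref{secnonlinear}, the coefficients $f,g,h\in\LL$ do not depend on
the solution. Let $w$ be the free solution with data $(\Psi,f,g,h)$, and set
\[
a=L-w(W),\qquad b=U-w(W),\qquad I_t=[a_t,b_t].
\]
By (HO), $a$ and $b$ are continuous and adapted, $a<b$, $0\in I_T$, and
$(z-w)_t(W_t)\in I_t$ for all $t$. Define the \emph{defect} of a process $X$ by
\[
\eta(X)=\sup_{t\le T}\dist(X_t,I_t).
\]
The defect $\xi=\eta(0)$ of the zero process is at most $(z-w)(W)^*$, so
$\xi\in L^2(\bP)$.

Call a triple $(X,K^+,K^-)$ of continuous adapted processes \emph{admissible} if
\begin{itemize}
\item $X_T=0$, $K^\pm$ increase from $0$, and $X-X_0+K^+-K^-$ is a martingale;
\item $dK^+$ is carried by $\{X\le a\}$ and $dK^-$ is carried by $\{X\ge b\}$.
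\end{itemize}
The process $X$ may leave $I$. If it does not, that is if $\eta(X)=0$, call the
triple \emph{exact}. Both notions of solution reduce to this one:
\begin{enumerate}
\item[(A)] Let $u\in\cH$ be quasi-continuous and let $K^\pm$ be extended regular,
with measures $\nu^\pm$. Then $(u,\nu^+,\nu^-)$ is a weak solution if and only if
$((u-w)(W),K^+,K^-)$ is exact.
\item[(B)] A quadruple of the class described in Definition~\ref{defbdsde} solves
the doubly reflected BDSDE if and only if $(Y-w(W),K^+,K^-)$ is exact with
martingale $\int_0^\cdot(Z-\nabla w(W))\cdot dW$.
\end{enumerate}
For (A), subtract the equation of $w$ from \eqref{weak} and apply
Lemma~\ref{dictionary} to $v=u-w$. By continuity of the paths, $\lv\le u\le\uv$
a.e.\ means that $L\le u(W)\le U$ at all times. The two integrals in \eqref{skor}
are then the $\E^m$-integrals of the nonnegative variables $\int(u(W)-L)\,dK^+$ and
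$\int(U-u(W))\,dK^-$. For (B), subtract the representation \eqref{rep} of $w$ from
\eqref{bdsde}.

\begin{lemma}\label{stability}
If $(X,K^+,K^-)$ and $(\bar X,\bar K^+,\bar K^-)$ are admissible, then
\begin{equation}\label{stab}
|X_t|\le\bE[\xi\,|\,\cG_t],\qquad
|X_t-\bar X_t|\le\bE[\eta(X)+\eta(\bar X)\,|\,\cG_t].
\end{equation}
There is at most one exact triple.
\end{lemma}

\begin{proof}
Put $d_s=\dist(X_s,I_s)$, $\bar d_s=\dist(\bar X_s,I_s)$ and
\[
\tau=\inf\{s\ge t:\ X_s-\bar X_s\le d_s+\bar d_s\}\le T .
\]
For $t\le s<\tau$ we have $X_s>\bar X_s+\bar d_s\ge a_s$ and
$\bar X_s<X_s-d_s\le b_s$. Hence $K^+$ and $\bar K^-$ are constant on $[t,\tau]$.
If $N$ is the difference of the two martingales, it follows that
\[
X_t-\bar X_t\le X_\tau-\bar X_\tau-(N_\tau-N_t)\le\eta(X)+\eta(\bar X)-(N_\tau-N_t).
\]
Condition on $\cG_t$, then exchange the triples. This proves the second inequality.

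For the first, take $\tau=\inf\{s\ge t:X_s\le\dist(0,I_s)\}$. On $[t,\tau)$ we have
$X>a$, so $K^+$ is constant there and the same argument gives
$X_t\le\bE[\xi\,|\,\cG_t]$. The bound on $-X_t$ is symmetric.

If both triples are exact, then $X=\bar X$. The process
$(K^+-K^-)-(\bar K^+-\bar K^-)$ is then a continuous martingale of finite
variation, so it vanishes. Restricting its differential to the disjoint sets
$\{X=a\}$ and $\{X=b\}$ gives $K^\pm=\bar K^\pm$.
\end{proof}

By (A) and (B), uniqueness holds for both linear problems.

\subsection{Penalization of both obstacles}

Consider \eqref{spde} with $f$ replaced by $f+n(\lv-y)^+-n(y-\uv)^+$. The added
term is Lipschitz and nonincreasing in $y$, and at $y=0$ it is bounded by $n|z|$.
So the equation has a solution $u^n\in\cH$. Set
\[
k^{+,n}=n(\lv-u^n)^+,\quad k^{-,n}=n(u^n-\uv)^+,\quad k^n=k^{+,n}-k^{-,n},\quad
K^{\pm,n}_t=\int_0^tk^{\pm,n}_s(W_s)\,ds .
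\]
Then $k^{\pm,n}\in\LL$, and $u^n$ is the free solution with data
$(\Psi,f+k^n,g,h)$. By \eqref{rep}, the process $X^n=(u^n-w)(W)$ satisfies
$X^n_T=0$ and
\begin{equation}\label{Xn}
X^n_t-X^n_0+K^{+,n}_t-K^{-,n}_t=M^n_t:=\int_0^t\nabla(u^n-w)_s(W_s)\cdot dW_s .
\end{equation}
Therefore $(X^n,K^{+,n},K^{-,n})$ is admissible.

\begin{lemma}\label{bounds}
The sequences $|\nabla u^n|_1$ and $\bE K^{+,n}_T$ are bounded.
\end{lemma}

\begin{proof}
We have $u^n-z\le-\kappa$ where $k^{+,n}>0$, and $u^n-z\ge0$ where $k^{-,n}>0$.
Hence $(u^n-z)k^n\le-\kappa k^{+,n}$. Apply \eqref{energy} to $u^n-z$ with
$\lambda=1$. After Young's inequality,
\[
\tfrac12|\nabla(u^n-z)|_1^2+2\kappa\,\bE K^{+,n}_T\le
e^T\|\Psi-\tilde\Psi\|^2+|f-\tilde f|_1^2+2|g-\tilde g|_1^2+|h-\tilde h|_1^2 .
\qedhere
\]
\end{proof}

\subsection{The fundamental lemma}

\begin{lemma}\label{fundamental}
The defect $\eta(X^n)$ tends to $0$ in $L^2(\bP)$.
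\end{lemma}

\begin{proof}
Let $\Pi^n_s$ be the point of $I_s$ nearest to $X^n_s$. For $s>T$ put $I_s=I_T$ and
$\Pi^n_s=0$, so that $\Pi^n_s\in I_s$ for all $s\ge0$. Since
$k^n_s(W_s)=n(\Pi^n_s-X^n_s)$, equation \eqref{Xn} gives
$d(e^{-ns}X^n_s)=e^{-ns}(dM^n_s-n\Pi^n_s\,ds)$ on $[0,T]$. Hence
\begin{equation}\label{average}
X^n_t=\bE[R^n_t\,|\,\cG_t],\qquad\text{where}\quad
R^n_t=\int_0^\infty e^{-r}\,\Pi^n_{t+r/n}\,dr .
\end{equation}
Let $\osc(\varepsilon)=\sup_{|s-t|\le\varepsilon}(|a_s-a_t|+|b_s-b_t|)$. On almost
every path, this function is bounded and tends to $0$ with $\varepsilon$, so
\[
\eta(R^n)\le\int_0^\infty e^{-r}\osc(r/n)\,dr\longrightarrow0 .
\]
By \eqref{stab}, $|X^n|\le S:=\sup_t\bE[\xi\,|\,\cG_t]\in L^2(\bP)$. Thus
$|\Pi^n|\le S+\xi$ and $\eta(R^n)\le S+2\xi$, and dominated convergence gives
$\|\eta(R^n)\|_2\to0$.

Finally, condition the inequalities $a_t-\eta(R^n)\le R^n_t\le b_t+\eta(R^n)$ on
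$\cG_t$. We get $\dist(X^n_t,I_t)\le\bE[\eta(R^n)\,|\,\cG_t]$, and Doob's
inequality gives $\|\eta(X^n)\|_2\le2\|\eta(R^n)\|_2$.
\end{proof}

\subsection{Convergence and end of the proof in the linear case}

\begin{proposition}\label{linear}
Theorem~\ref{main} holds in the linear case. In $\LL$, $u^n\to u$ strongly and
$\nabla u^n\to\nabla u$ weakly.
\end{proposition}

\begin{proof}
\emph{Step 1: the function $u$.} By \eqref{stab}, Doob's inequality and
Lemma~\ref{fundamental},
\[
\Big(\E\sup_t\|u^n_t-u^p_t\|^2\Big)^{1/2}\le\|(X^n-X^p)^*\|_2
\le2\|\eta(X^n)+\eta(X^p)\|_2\longrightarrow0\qquad(n,p\to\infty).
\]
The gradients are bounded by Lemma~\ref{bounds}. So $u^n$ converges, in the stated
sense, to some $u\in\cH$.

Choose $n_j\uparrow\infty$ with $\|(X^{n_{j+1}}-X^{n_j})^*\|_2\le4^{-j}$. The set
$G_j=\{|u^{n_{j+1}}-u^{n_j}|>2^{-j}\}$ has capacity at most $4^{-j}$, by
Chebyshev's inequality. Let $D_j$ be a set of capacity at most $4^{-j}$ given by
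the quasi-continuity of $u^{n_j}$. The predictable set
$\bigcup_{j\ge N}(D_j\cup G_j)$ has open sections, because those of $G_j$ are
relatively open outside $D_j\cup D_{j+1}$. Its capacity tends to $0$ as
$N\to\infty$. Outside it, the $u^{n_j}$, $j\ge N$, are continuous and converge
uniformly. Hence $\lim_ju^{n_j}$, set to $0$ where there is no finite limit, is a
quasi-continuous version of $u$. Moreover $X^{n_j}\to X:=(u-w)(W)$ uniformly in
$t$, $\bP$-a.e., so $X_T=0$ and $\eta(X)=0$.

\emph{Step 2: the difference of the penalties.} By Mazur's lemma, for each $i$
there is a finite convex combination $\hat u^i$ of $\{u^{n_j}:j\ge i\}$ with
$|\nabla\hat u^i-\nabla u|_1\le2^{-i}$. Form $\hat X^i$, $\hat M^i$ and
$\hat K^{\pm,i}$ with the same weights. The processes $\hat K^{\pm,i}$ are regular.
On almost every path $\hat X^i\to X$ uniformly, and by Doob's inequality
$\hat M^i\to M:=\int_0^\cdot\nabla(u-w)(W)\cdot dW$ uniformly. By \eqref{Xn},
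\begin{equation}\label{diff}
\hat K^{+,i}-\hat K^{-,i}\longrightarrow M-X+X_0\qquad\text{uniformly on }[0,T].
\end{equation}

\emph{Step 3: separation.} Fix a path on which the convergences of Steps 1 and 2
hold, and let $J\subset[0,T]$ be a compact interval. If $X>a$ on $J$, then
$X^{n_j}>a$ on $J$ for large $j$, so $\hat K^{+,i}$ is constant on $J$ for large
$i$. Likewise, if $X<b$ on $J$, then $\hat K^{-,i}$ is constant on $J$ for large
$i$.

Since $a<b$, the relatively open sets $\{X>a\}$ and $\{X<b\}$ cover $[0,T]$. So
$[0,T]$ splits into finitely many compact intervals, each of one of these two
kinds. On each of them, the increments of one sequence eventually vanish, and those
of the other converge uniformly by \eqref{diff}. Therefore $\hat K^{+,i}$ and
$\hat K^{-,i}$ converge uniformly on $[0,T]$ to continuous increasing processes
$K^+$ and $K^-$, with $X-X_0+K^+-K^-=M$. By the previous paragraph, $dK^+$ vanishes
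on $\{X>a\}$ and $dK^-$ vanishes on $\{X<b\}$. Thus $(X,K^+,K^-)$ is exact.

Fatou's lemma and Lemma~\ref{bounds} give $K^+_T\in L^1(\bP)$, while
$K^+_T-K^-_T=M_T+X_0\in L^2(\bP)$. So $K^\pm$ are extended regular. Now (A) and (B)
provide the two solutions, related by \eqref{link}. Uniqueness was proved in
Section~\ref{secunique}.
\end{proof}

\subsection{The nonlinear case}\label{secnonlinear}

Given $(y,\zeta)\in\LL$, the frozen coefficients $f(y,\zeta)$, $g(y,\zeta)$,
$h(y,\zeta)$ belong to $\LL$. Let $u$ solve the corresponding linear two-obstacle
problem, and put $\Gamma(y,\zeta)=(u,\nabla u)$. We show that $\Gamma$ is a
contraction.

Take two inputs, and let $\delta$ denote the difference of corresponding
quantities. The penalty is a nonincreasing function of the solution, so
$\delta u^n\,\delta k^n\le0$. Hence \eqref{energy}, applied to $\delta u^n$, gives
\[
\lambda|\delta u^n|_\lambda^2+|\nabla\delta u^n|_\lambda^2\le
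2\langle\delta u^n,\delta f\rangle_\lambda
-2\langle\nabla\delta u^n,\delta g\rangle_\lambda+|\delta h|_\lambda^2 .
\]
The left side is weakly lower semicontinuous and the right side is weakly
continuous, so $\delta u$ satisfies the same inequality. By (H) and Young's
inequality, for each $\varepsilon>0$ there is $c>0$, independent of $\lambda$, such
that
\begin{align*}
\lambda|\delta u|_\lambda^2+|\nabla\delta u|_\lambda^2
&\le2C|\delta u|_\lambda\big(|\delta y|_\lambda+|\delta\zeta|_\lambda\big)
+2|\nabla\delta u|_\lambda\big(C|\delta y|_\lambda+\alpha|\delta\zeta|_\lambda\big)
+\big(C|\delta y|_\lambda+\beta|\delta\zeta|_\lambda\big)^2\\
&\le c\,|\delta u|_\lambda^2+(\alpha+\varepsilon)|\nabla\delta u|_\lambda^2
+c\,|\delta y|_\lambda^2+(\alpha+\beta^2+\varepsilon)|\delta\zeta|_\lambda^2 .
\end{align*}
As $2\alpha+\beta^2<1$, we can fix $\varepsilon$ so that
$\theta=(\alpha+\beta^2+\varepsilon)/(1-\alpha-\varepsilon)$ lies in $(0,1)$. With
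$\lambda=c+c/\theta$ we obtain
\[
\frac c\theta|\delta u|_\lambda^2+(1-\alpha-\varepsilon)|\nabla\delta u|_\lambda^2
\le\theta\Big(\frac c\theta|\delta y|_\lambda^2
+(1-\alpha-\varepsilon)|\delta\zeta|_\lambda^2\Big).
\]
So $\Gamma$ has a unique fixed point. Proposition~\ref{linear}, with the
coefficients frozen at that point, gives a weak solution and a solution of the
doubly reflected BDSDE with all the stated properties.

Conversely, any weak solution solves the linear problem frozen at its own
$(u,\nabla u)$, and any solution of the doubly reflected BDSDE solves the linear
one frozen at its own $(y,\zeta)$. By Proposition~\ref{linear}, this pair is in
either case the fixed point of $\Gamma$. Linear uniqueness then determines the
whole solution. Theorem~\ref{main} is proved.\qed

\section{Appendix}

Nothing in this section is used in the proof. The two examples justify
Remark~\ref{wording}.

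\begin{example}[Continuity for fixed $x$ is not enough]\label{excont}
Let $d=1$ and $\Psi=f=g=h=0$. The local time of $W$ at $0$ is a regular process.
Its measure is $dt\otimes\delta_0$, and its potential is the continuous function
\[
p_t(x)=\int_0^{T-t}(2\pi s)^{-1/2}e^{-x^2/2s}\,ds\le\sqrt T .
\]
Choose $z\in C_c^\infty(\R)$ with $z\ge(\sqrt T+1-|x|)^+$. It is the free solution
with data $(z,-z''/2,0,0)$. The obstacles $\lv=p-|x|$ and $\uv=z+\sqrt T$ satisfy
(HO) with $\kappa=1$, and the solution is $(p,dt\otimes\delta_0,0)$.

Now replace $\lv$ by $\lv'=\lv-\mathbf 1_{\{x=0\}}$. This obstacle is continuous in
$t$ for every $x$, and (HO)(ii) and (iii) still hold. A weak solution for $\lv'$
would satisfy $u\ge\lv$ a.e., hence $\nu^+$-a.e.\ by continuity along $W$. The
condition $\int(u-\lv')\,d\nu^+=0$ would then force both $\int(u-\lv)\,d\nu^+=0$
and $\nu^+(\{x=0\})=0$. The first equality makes it a solution for $\lv$, so
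$\nu^+=dt\otimes\delta_0$. This contradicts the second.
\end{example}

\begin{example}[The measure $\nu^-$ can have infinite mass]\label{exmass}
Take $\lv=-1$, $\uv=z=0$, $\Psi=g=h=0$ and $f(x)=(1+|x|)^{-d}$, which is in $L^2$
but not in $L^1$. All the hypotheses hold. The solution is $u=0$, $\nu^+=0$,
$\nu^-=f\,dt\,dx$, and $\bE K^-_T=T\int f\,dx=\infty$. By uniqueness, no solution
has $K^-_T\in L^1(\bP)$. This cannot happen if one also assumes $z+\kappa\le\uv$,
since the proof of Lemma~\ref{bounds} then bounds $\bE K^{-,n}_T$ too.
\end{example}

\begin{remark}[The uniqueness class]\label{larger}
In Definition~\ref{defbdsde}, drop the fields $y,\zeta$. Assume instead that
$(Y_t,Z_t)$ is $\cF^B_{t,T}\vee\sigma(W_s,\ s\le t)$-measurable, that
$\bE[(Y^*)^2+\int_0^T|Z|^2dt]<\infty$, and that $g_t(W_t,Y_t,Z_t)=G_t(W_t)$ for
some $G\in\LL$, so that \eqref{bdsde} makes sense. No new solution appears.

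Indeed, let $(\bar Y,\bar Z,\bar K^+,\bar K^-)$ be given by Theorem~\ref{main} for
the coefficients $(f,G,h)$, and let $\delta$ denote differences. The integrals
$*dW$ cancel in $\delta Y$, and $\delta Y\,d(\delta K^+-\delta K^-)\le0$. Apply to
$|\delta Y|^2$ the It\^o formula of \cite[Lemma 1.3]{PP}, whose proof by partitions
allows any continuous drift of finite variation. It gives
\[
\bE|\delta Y_t|^2+\bE\int_t^T|\delta Z|^2ds\le\bE\int_t^T
\Big[2C|\delta Y|\big(|\delta Y|+|\delta Z|\big)
+\big(C|\delta Y|+\beta|\delta Z|\big)^2\Big]ds .
\]
Since $\beta<1$, Gronwall's lemma gives $(Y,Z)=(\bar Y,\bar Z)$, which has the form
required in Definition~\ref{defbdsde}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CK} J. Cvitani\'c and I. Karatzas, Backward stochastic differential
equations with reflection and Dynkin games, \emph{Ann. Probab.} 24 (1996),
2024--2056.

\bibitem{DMZ1} L. Denis, A. Matoussi and J. Zhang, The obstacle problem for
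quasilinear stochastic PDEs: analytical approach, \emph{Ann. Probab.} 42 (2014),
865--905.

\bibitem{DMZ} L. Denis, A. Matoussi and J. Zhang, Quasilinear stochastic PDEs with
two obstacles: probabilistic approach, arXiv:2012.03557 (2020).

\bibitem{DS} L. Denis and L. Stoica, A general analytical result for non-linear
SPDE's and applications, \emph{Electron. J. Probab.} 9 (2004), 674--709.

\bibitem{EK} N. El Karoui, C. Kapoudjian, E. Pardoux, S. Peng and M.-C. Quenez,
Reflected solutions of backward SDE's, and related obstacle problems for PDE's,
\emph{Ann. Probab.} 25 (1997), 702--737.

\bibitem{HH} S. Hamad\`ene and M. Hassani, BSDEs with two reflecting barriers: the
general result, \emph{Probab. Theory Related Fields} 132 (2005), 237--264.

\bibitem{K} T. Klimsiak, Non-semimartingale solutions of reflected BSDEs and
applications to Dynkin games, arXiv:1804.10880.

\bibitem{KR} T. Klimsiak and A. Rozkosz, Obstacle problem for semilinear parabolic
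equations with measure data, arXiv:1301.5795.

\bibitem{LS} G. Liang and H. Sun, Dynkin games with Poisson random intervention
times, arXiv:1803.00329.

\bibitem{MS} A. Matoussi and L. Stoica, The obstacle problem for quasilinear
stochastic PDE's, \emph{Ann. Probab.} 38 (2010), 1143--1179.

\bibitem{NP} D. Nualart and E. Pardoux, White noise driven quasilinear SPDEs with
reflection, \emph{Probab. Theory Related Fields} 93 (1992), 77--89.

\bibitem{PP} E. Pardoux and S. Peng, Backward doubly stochastic differential
equations and systems of quasilinear SPDEs, \emph{Probab. Theory Related Fields} 98
(1994), 209--227.

\bibitem{PX} S. Peng and M. Xu, The smallest $g$-supermartingale and reflected BSDE
with single and double $L^2$ obstacles, \emph{Ann. Inst. H. Poincar\'e Probab.
Statist.} 41 (2005), 605--630.

\bibitem{S} L. Stoica, A probabilistic interpretation of the divergence and BSDE's,
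\emph{Stochastic Process. Appl.} 103 (2003), 31--55.

\end{thebibliography}
\end{document}
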